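\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}_c^{+}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the affine Orlicz P\'olya-Szeg\H{o} principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. Lin \cite{Lin} proved that symmetric decreasing
rearrangement does not increase the Orlicz-Sobolev affine energy, and Lin and
Xi \cite{LX} gave a second proof. Both proofs rest on the theory of sets of
finite perimeter. In this paper, we give a short, self-contained proof of the
full theorem. The Steiner symmetrization step is obtained by differentiating a
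sup-convolution. Its only geometric input is that adding an interval of length
$\ell$ to a nonempty open subset of the line increases the measure by at
least $\ell$.

\section{Introduction}

By the P\'olya-Szeg\H{o} principle \cite{PS}, the $L_p$ norm of the gradient does
not increase when a function is replaced by its symmetric decreasing
rearrangement. A stronger, affine invariant form of the principle originates in
the work of Zhang \cite{Zhang} and of Lutwak, Yang and Zhang \cite{LYZ02}. It was
extended to all $p\geq1$ by Cianchi et al.\ \cite{CLYZ}, and to asymmetric
energies by Haberl, Schuster and Xiao \cite{HSX}. In the Orlicz-Brunn-Minkowski
theory (see \cite{LYZ10,GHW}), powers are replaced by general convex functions.
The corresponding affine energy was introduced by Lin \cite{Lin17} as follows.

Let $\mathcal N$ consist of the convex functions $\phi:\R\to[0,\infty)$ that
vanish at $0$ and are strictly monotone on at least one of the half-lines
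$(-\infty,0]$ and $[0,\infty)$. Fix $\phi\in\mathcal N$, put
$\Phi(t)=\max\{\phi(t),\phi(-t)\}$ for $t\geq0$, and suppose that
$\Phi(t)/t\to\infty$ as $t\to\infty$. A measurable function $w$ belongs to
$L^\Phi$ if $\Phi(|w|/\lambda)$ is integrable for some $\lambda>0$. For a nonempty
bounded open set $G\subset\R^n$, the space $W_0^{1,\Phi}(G)$ consists of the
weakly differentiable functions $f$ on $\R^n$ that vanish outside $G$ and satisfy
$f,|\nabla f|\in L^\Phi$. For such $f$ and $y\in\R^n$, set
\begin{equation}\label{norm}
\|y\|_{f,\phi}=\inf\left\{\lambda>0:\ \frac1{|G|}\int_G
\phi\left(\frac{y\cdot\nabla f}{\lambda}\right)dx\leq1\right\}.
\end{equation}
The {\it Orlicz-Sobolev affine ball} and {\it affine energy} of $f$ are
$$
B_\phi(f)=\{y\in\R^n:\|y\|_{f,\phi}\leq1\}
\qquad\text{and}\qquad
\mathcal E_\phi(f)=|B_\phi(f)|^{-1/n}.
$$
Let $G^\star$ be the centered open ball with the volume of $G$, and let $f^\star$
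be the symmetric decreasing rearrangement of $f$ (see Section \ref{s3}).

The following theorem was proved by Lin, first for log-concave functions
\cite{Lin17} and then in general \cite[Theorem 1.1]{Lin}. Lin and Xi \cite{LX}
gave another proof and studied the cases of equality. Our purpose is to prove the
inequality by elementary means. We do not treat the cases of equality.

\begin{thm}\label{main}
If $f\in W_0^{1,\Phi}(G)$, then $f^\star\in W_0^{1,\Phi}(G^\star)$ and
\begin{equation}\label{PSineq}
\mathcal E_\phi(f^\star)\leq\mathcal E_\phi(f).
\end{equation}
\end{thm}

No evenness, smoothness or doubling condition is imposed on $\phi$. The choice
$\phi(t)=(1-\lambda)t_+^p+\lambda t_-^p$, where $t_\pm=\max\{\pm t,0\}$, $p>1$ and
$0\leq\lambda\leq1$, gives the affine $L_p$ principles of
\cite{CLYZ,HSX,Nguyen}. As in \cite{LX}, the growth assumption on $\Phi$ can be
dropped (see Remark \ref{growth}).

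\section{Outline of the proof}

The affine $L_p$ principles were derived from $L_p$ affine isoperimetric
inequalities \cite{LYZ02,CLYZ,HSX,Nguyen}, by arguments that use the homogeneity
of $\phi$. Haddad and Ludwig \cite{HL} obtained fractional affine principles from
the Riesz rearrangement inequality. Li and Huang \cite{LH} recently treated
fractional Orlicz spaces, with a different energy and under further hypotheses
on $\Phi$.

The proofs of Theorem \ref{main} in \cite{Lin,LX} follow the scheme that Lutwak,
Yang and Zhang \cite{LYZ10} used for Orlicz projection bodies. One shows that
$S(B_\phi(f))\subset B_\phi(Sf)$, where $S$ is Steiner symmetrization in the
direction $e_n$, and then passes to $f^\star$. Write
\begin{equation}\label{J}
J_f(y)=\int_{\R^n}\phi(y\cdot\nabla f)\,dx,
\end{equation}
and let $\sigma$ be the reflection in $e_n^\perp$. As in \cite{Lin17,Lin}, the
inclusion reduces to
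\begin{equation}\label{key}
2J_{Sf}\left(\frac{y_1+\sigma y_2}{2}\right)\leq J_f(y_1)+J_f(y_2)
\qquad\text{whenever } y_1-y_2\in\R e_n.
\end{equation}
To prove this, \cite{Lin} decomposes the reduced boundaries of the level sets
into graphs and applies the co-area formula, while \cite{LX} works with
restrictions of $f$ to lines. Both papers rely on the analysis of $\nabla Sf$ by
Cianchi and Fusco \cite{CF} and on an approximation theorem of Burchard
\cite{Burchard}. We keep the scheme but use none of these results. There are
three simplifications.

Firstly, we never compute $\nabla Sf$. Each side of \eqref{key} is the derivative
at $\eps=0$ of the integral of a sup-convolution (Lemma \ref{variation}). The two
sup-convolutions are compared by a one-dimensional argument (Lemma
\ref{compare}). Critical points and disconnected level sets need no separate
treatment.

Secondly, only Lipschitz functions have to be Steiner symmetrized, because
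mollification enlarges $B_\phi(f)$ by Jensen's inequality.

Thirdly, for Lipschitz functions the passage to $f^\star$ is one application of
the Arzel\`a-Ascoli theorem (Lemma \ref{closure}). It requires neither estimates
for the affine balls nor their convergence.

These tools have precedents. For $y_1\notin\R e_n$, a shear turns \eqref{key} into
a case of the Steiner inequalities for convex gradient integrals in
\cite{Klimov,CF}. The use of Young conjugates in such inequalities is due to
Klimov \cite{Klimov}; see also Van Schaftingen \cite{VS}. Lemma \ref{compare} is a
version, for segments, of the smoothing property studied in \cite{Sarvas,BS}.
Closest to our method is the work of Bianchi, Gardner, Gronchi and Kiderlen
\cite{BGGK}, who derive P\'olya-Szeg\H{o} inequalities from that property through
Minkowski contents of subgraphs. Rearrangement inequalities for sup- and
inf-convolutions appear in \cite{Melbourne,DMR}. The extremal argument of Lemma
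\ref{closure} and the final weak compactness argument are standard in
symmetrization theory (compare \cite{Baernstein,BS}).

\section{Notation and preliminary results}\label{s3}

Points of $\R^n$ are written $x=(x',t)\in\R^{n-1}\times\R$, so that
$\sigma(x',t)=(x',-t)$. We write $|E|$ for the Lebesgue measure of a subset of
$\R$ or $\R^n$, $\chi_E$ for its characteristic function, and $\omega_n$ for the
volume of the unit ball. Let $\Lip$ be the class of nonnegative Lipschitz
functions on $\R^n$ with compact support. By Rademacher's theorem, these are
differentiable almost everywhere.

The gradient of a weakly differentiable function $f$ vanishes a.e.\ on $\{f=0\}$,
and $\nabla f_+=\chi_{\{f>0\}}\nabla f$ a.e. Since $G$ is bounded,
$W_0^{1,\Phi}(G)\subset W^{1,1}(\R^n)$. We shall use the theorems of de la
Vall\'ee-Poussin and Dunford-Pettis in the following form (see
\cite[Chapter 1]{AFP}): if functions $w_k$ vanish outside a common bounded set and
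$\sup_k\int\Phi(|w_k|)\,dx<\infty$, then a subsequence of $(w_k)$ converges weakly
in $L^1(\R^n)$.

For a set $E\subset\R^n$ of finite measure, let
$E^\star=\{x:\omega_n|x|^n<|E|\}$. For $f\in L^1(\R^n)$, put
$$
[f]_h=\{x:f(x)>h\},\qquad
f^\star(x)=\int_0^\infty\chi_{[f]_h^\star}(x)\,dh.
$$
Thus $f^\star=(f_+)^\star$, as in \cite{Lin}. The convention that rearranges $|f|$
is covered by Remark \ref{sign}. Nonnegative functions $f$ and $g$ are
{\it equimeasurable} if $|[f]_h|=|[g]_h|$ for all $h>0$, or equivalently if
$f^\star=g^\star$ a.e. Centered balls are nested, so
$|E^\star\triangle F^\star|\leq|E\triangle F|$. Integration over the levels gives
\begin{equation}\label{contraction}
\|f^\star-g^\star\|_{L^1}\leq\|f-g\|_{L^1}.
\end{equation}

\section{Steiner symmetrization}

\subsection{Steiner symmetrization of sets and functions}

The {\it Steiner symmetrals} of a Borel set $E\subset\R^n$ and of a function
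$f\in\Lip$ are
$$
SE=\big\{(x',t):\ 2|t|<|\{s:(x',s)\in E\}|\big\},\qquad
Sf(x)=\int_0^\infty\chi_{S[f]_h}(x)\,dh.
$$
Distribution functions are nonincreasing and right-continuous. Hence, for
$h\geq0$,
\begin{equation}\label{level}
Sf(x',t)>h\quad\Longleftrightarrow\quad|\{s:f(x',s)>h\}|>2|t|.
\end{equation}
By Fubini's theorem $|SE|=|E|$. So $Sf$ is equimeasurable with $f$ and has the
same integral. Also $Sf\circ\sigma=Sf$, and if $f$ vanishes outside a centered
ball, then so does $Sf$. Symmetrization in the direction of a unit vector $u$ is
denoted by $S_u$. Every statement about $S$ applies to $S_u$ after an orthogonal
change of coordinates.

\begin{lem}\label{compare}
Let $f,g\in\Lip$ and $c\geq0$, and let $v,w\in\R^n$ satisfy $v-w\in\R e_n$. If
$f(x+z)\leq g(x)+c$ for all $x\in\R^n$ and all $z$ in the segment $[v,w]$, then
$$
Sf\left(x+\frac{v+\sigma w}{2}\right)\leq Sg(x)+c
\qquad\text{for all }x\in\R^n.
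$$
\end{lem}

\begin{proof}
Write $[v,w]=\{z'\}\times I$. Then $(v+\sigma w)/2=(z',\tau)$ with $2|\tau|=|I|$.
Let $x=(x',t)$ and $h=Sg(x)$, and suppose that $Sf(x'+z',t+\tau)>h+c$. By
\eqref{level}, the bounded open set
$$
U=\{s:f(x'+z',s)>h+c\}
$$
has measure greater than $2|t+\tau|$. In particular, it is nonempty. By
hypothesis, $g(x',\cdot)>h$ on $U-I=\{s-s_0:s\in U,\ s_0\in I\}$. This set is a
translate of $U+[0,|I|]$, which contains the disjoint sets $U$ and
$(\sup U,\sup U+|I|)$. Therefore
$$
|\{s:g(x',s)>h\}|\geq|U|+|I|>2|t+\tau|+2|\tau|\geq2|t|.
$$
Now \eqref{level} gives $Sg(x)>h$, a contradiction.
\end{proof}

\begin{lem}\label{lipschitz}
If $f\in\Lip$ is $L$-Lipschitz, then so is $Sf$.
\end{lem}

\begin{proof}
Let $v\in\R^n$. Since $|z|\leq|v|$ on $[v,\sigma v]$, Lemma \ref{compare} applies
with $g=f$, $w=\sigma v$ and $c=L|v|$. It gives $Sf(x+v)\leq Sf(x)+L|v|$.
\end{proof}

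\subsection{Passage to the symmetric decreasing rearrangement}

\begin{lem}\label{closure}
Let $\mathcal F$ be a family of nonnegative $L$-Lipschitz functions that vanish
outside a fixed ball. If $\mathcal F$ is closed under uniform limits and under
every $S_u$, then $f^\star\in\mathcal F$ for all $f\in\mathcal F$.
\end{lem}

\begin{proof}
By the Arzel\`a-Ascoli theorem and \eqref{contraction}, the members of
$\mathcal F$ that are equimeasurable with $f$ form a compact set in the uniform
norm. Each $S_u$ maps this set into itself. Choose $g$ in it that minimizes
$$
M(g)=\int_{\R^n}|x|^2g(x)\,dx=\int_0^\infty\int_{[g]_h}|x|^2\,dx\,dh.
$$
Among subsets of $\R$ of a given finite measure, the centered interval is, up to
null sets, the only minimizer of $\int t^2\,dt$. Applying this to the sections of
$[g]_h$ parallel to $u$, we find that $M(S_ug)<M(g)$ unless $S_ug=g$ a.e. By
minimality and continuity, $S_ug=g$ for every $u$. Thus $g$ is invariant under all
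reflections that fix the origin, and is nonincreasing along rays from the origin.
Hence $g=g^\star=f^\star$.
\end{proof}

\section{Basic properties of Orlicz-Sobolev affine balls}

For $f\in W^{1,1}(\R^n)$, the function $J_f:\R^n\to[0,\infty]$ in \eqref{J} is
convex and vanishes at the origin. By Fatou's lemma it is lower semicontinuous.
By monotone convergence, $J_f(y/\lambda)$ increases to $J_f(y)$ as $\lambda$
decreases to $1$. So for $f\in W_0^{1,\Phi}(G)$, definition \eqref{norm} gives
\begin{equation}\label{ball}
B_\phi(f)=\{y\in\R^n:J_f(y)\leq|G|\}.
\end{equation}
Since $|G^\star|=|G|$, the same formula holds for $f\in W_0^{1,\Phi}(G^\star)$.
From now on the number $|G|$ is fixed, and \eqref{ball} defines $B_\phi(f)$ for
every $f\in W^{1,1}(\R^n)$, whatever its support. This set is closed and convex,
and contains the origin.

Let $\eta_j(x)=j^n\eta(jx)$, where $\eta\in C_c^\infty(\R^n)$ is nonnegative and
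has integral $1$.

\begin{lem}\label{lsc}
Let $f,f_1,f_2,\ldots\in W^{1,1}(\R^n)$ and $y\in\R^n$.

{\rm(i)} For every $j$, we have $J_{f*\eta_j}(y)\leq J_f(y)$.

{\rm(ii)} If $f_k\to f$ in $L^1(\R^n)$, then $J_f(y)\leq\liminf_kJ_{f_k}(y)$.
\end{lem}

\begin{proof}
Jensen's inequality gives
$\phi(y\cdot\nabla(f*\eta_j))\leq\phi(y\cdot\nabla f)*\eta_j$, and (i) follows by
integration. In (ii), for fixed $j$, the gradients
$\nabla(f_k*\eta_j)=f_k*\nabla\eta_j$ converge pointwise to $\nabla(f*\eta_j)$. By
Fatou's lemma and (i),
$$
J_{f*\eta_j}(y)\leq\liminf_kJ_{f_k*\eta_j}(y)\leq\liminf_kJ_{f_k}(y).
$$
As $j\to\infty$, we have $\nabla(f*\eta_j)\to\nabla f$ a.e., and Fatou's lemma
gives (ii).
\end{proof}

\section{Proof of the main theorem}

Let $\widetilde\phi(a)=\sup_{t\in\R}(at-\phi(t))$ be the Young conjugate of
$\phi$. It is convex and nonnegative, and $\widetilde\phi(0)=0$. Given $T>0$, let
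$A=[\phi'_-(-T),\phi'_+(T)]$ be the set of slopes of the lines that support $\phi$
at points of $[-T,T]$. Then $0\in A$, the function $\widetilde\phi$ is finite on
$A$, and
\begin{equation}\label{dual}
\phi(t)=\max_{a\in A}\big(at-\widetilde\phi(a)\big)\qquad\text{for }|t|\leq T.
\end{equation}
For $f\in\Lip$, $y_1,y_2\in\R^n$ and $0<\eps\leq1$, define the sup-convolution
\begin{equation}\label{Q}
Q_\eps^{y_1,y_2}f(x)=\sup_{a,b\in A}
\Big\{f(x+\eps ay_1+\eps by_2)-\eps\widetilde\phi(a)-\eps\widetilde\phi(b)\Big\}.
\end{equation}

\begin{lem}\label{variation}
If $f\in\Lip$ is $L$-Lipschitz and $L\max\{|y_1|,|y_2|\}\leq T$, then
$Q_\eps^{y_1,y_2}f\in\Lip$ and
$$
\lim_{\eps\to0^+}\frac1\eps\int_{\R^n}\big(Q_\eps^{y_1,y_2}f-f\big)\,dx
=J_f(y_1)+J_f(y_2).
$$
\end{lem}

\begin{proof}
Let $C=\max_{a,b\in A}|ay_1+by_2|$. The quotient $(Q_\eps^{y_1,y_2}f-f)/\eps$ is
nonnegative, as the choice $a=b=0$ shows. It is at most $LC$, and it vanishes at
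distance greater than $C$ from the support of $f$. Being a supremum of
$L$-Lipschitz functions, $Q_\eps^{y_1,y_2}f$ therefore belongs to $\Lip$.

If $f$ is differentiable at $x$, then
$$
f(x+\eps ay_1+\eps by_2)-f(x)
=\eps a\,y_1\cdot\nabla f(x)+\eps b\,y_2\cdot\nabla f(x)+o(\eps)
$$
uniformly in $a,b\in A$. By \eqref{dual}, the quotient at $x$ tends to
$\phi(y_1\cdot\nabla f(x))+\phi(y_2\cdot\nabla f(x))$. Dominated convergence
completes the proof.
\end{proof}

\begin{pro}\label{steiner}
If $f\in\Lip$, then \eqref{key} holds and $S(B_\phi(f))\subset B_\phi(Sf)$.
\end{pro}

\begin{proof}
Let $y_1-y_2\in\R e_n$ and put $y=(y_1+\sigma y_2)/2$. Choose $L$ and $T$ as in
Lemma \ref{variation}, and let $g=Q_\eps^{y_1,y_2}f$. We claim that
\begin{equation}\label{commute}
Q_\eps^{y,\sigma y}(Sf)\leq Sg.
\end{equation}
Fix $a,b\in A$ and set
$$
v=\eps(ay_1+by_2),\qquad w=\eps(by_1+ay_2),\qquad
c=\eps\widetilde\phi(a)+\eps\widetilde\phi(b).
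$$
Each $z\in[v,w]$ equals $\eps(a'y_1+b'y_2)$, where $(a',b')$ is a convex
combination of $(a,b)$ and $(b,a)$. By convexity,
$\eps\widetilde\phi(a')+\eps\widetilde\phi(b')\leq c$. Hence \eqref{Q} gives
$f(x+z)\leq g(x)+c$ for all $x$. Since $v-w\in\R e_n$ and
$(v+\sigma w)/2=\eps ay+\eps b\,\sigma y$, Lemma \ref{compare} yields
$$
Sf(x+\eps ay+\eps b\,\sigma y)-\eps\widetilde\phi(a)-\eps\widetilde\phi(b)
\leq Sg(x).
$$
Taking the supremum over $a$ and $b$ proves \eqref{commute}.

Since $S$ preserves integrals, \eqref{commute} implies
$$
\int_{\R^n}\big(Q_\eps^{y,\sigma y}(Sf)-Sf\big)\,dx
\leq\int_{\R^n}\big(Q_\eps^{y_1,y_2}f-f\big)\,dx.
$$
Divide by $\eps$ and let $\eps\to0^+$. Lemma \ref{variation} applies to both
sides, because $Sf$ is $L$-Lipschitz and $|y|=|\sigma y|\leq\max\{|y_1|,|y_2|\}$.
We obtain
$$
J_{Sf}(y)+J_{Sf}(\sigma y)\leq J_f(y_1)+J_f(y_2).
$$
The two terms on the left are equal, since $Sf\circ\sigma=Sf$. This proves
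\eqref{key}.

Finally, the sections of $B_\phi(f)$ parallel to $e_n$ are intervals. So every
point of $S(B_\phi(f))$ has the form $(y_1+\sigma y_2)/2$ with
$y_1,y_2\in B_\phi(f)$ and $y_1-y_2\in\R e_n$. By \eqref{key} and \eqref{ball},
such a point lies in $B_\phi(Sf)$.
\end{proof}

\begin{pro}\label{lipcase}
If $f\in\Lip$, then $f^\star\in\Lip$ and $|B_\phi(f)|\leq|B_\phi(f^\star)|$.
\end{pro}

\begin{proof}
Let $f$ be $L$-Lipschitz, and let $D$ be any centered ball containing its
support. Write $K(g)=B_\phi(g)\cap D$. Let $\mathcal F$ be the family of
nonnegative $L$-Lipschitz functions $g$ that vanish outside $D$ and satisfy
$|K(g)|\geq|K(f)|$.

By Proposition \ref{steiner} and $S_uD\subset D$, we have
$S_u(K(g))\subset K(S_ug)$. Together with Lemma \ref{lipschitz}, this shows that
$\mathcal F$ is closed under every $S_u$. Next, let $g_k\in\mathcal F$ converge
uniformly to $g$. By Lemma \ref{lsc}(ii), $K(g)$ contains
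$\bigcap_m\bigcup_{k\geq m}K(g_k)$. This is a decreasing intersection of subsets
of $D$, each of measure at least $|K(f)|$. Hence $g\in\mathcal F$.

Lemma \ref{closure} now gives $f^\star\in\mathcal F$, so
$|B_\phi(f)\cap D|\leq|B_\phi(f^\star)|$. Let the radius of $D$ tend to infinity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Since $(f_+)^\star=f^\star$ and $J_{f_+}\leq J_f$, we may assume that $f\geq0$. We
have $|B_\phi(f)|>0$, because $J_f(y)\leq\int\Phi(|y||\nabla f|)\,dx\to0$ as
$y\to0$. Fix any $r>0$ with $\omega_nr^n\leq|B_\phi(f)|$.

Let $g_k=(f*\eta_k)^\star$. These functions vanish outside a common ball, and by
\eqref{contraction} they converge to $f^\star$ in $L^1(\R^n)$. By Proposition
\ref{lipcase} and Lemma \ref{lsc}(i), they belong to $\Lip$ and
$$
|B_\phi(g_k)|\geq|B_\phi(f*\eta_k)|\geq|B_\phi(f)|\geq\omega_nr^n.
$$
Since $g_k$ is radial, $B_\phi(g_k)$ is a closed centered ball or all of $\R^n$.
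Therefore
\begin{equation}\label{bound}
J_{g_k}(y)\leq|G|\qquad\text{for }|y|\leq r.
\end{equation}
In particular, for $i=1,\dots,n$,
\begin{equation}\label{partial}
\int_{\R^n}\Phi(r|\partial_ig_k|)\,dx\leq J_{g_k}(re_i)+J_{g_k}(-re_i)\leq2|G|.
\end{equation}
So a subsequence of $(\nabla g_k)$ converges weakly in $L^1$. Its limit is the
distributional gradient of $f^\star$, whence $f^\star\in W^{1,1}(\R^n)$.

By Lemma \ref{lsc}(ii), \eqref{bound} holds with $f^\star$ in place of $g_k$, and
hence so does \eqref{partial}. Thus $|\nabla f^\star|\in L^\Phi$. Since $f^\star$ is
equimeasurable with $f$ and vanishes outside $G^\star$, it belongs to
$W_0^{1,\Phi}(G^\star)$. Moreover, \eqref{bound} for $f^\star$ gives
$|B_\phi(f^\star)|\geq\omega_nr^n$. Taking the supremum over $r$, we get
$|B_\phi(f^\star)|\geq|B_\phi(f)|$, which is \eqref{PSineq}.
\end{proof}

\begin{rem}\label{growth}
The assumption $\Phi(t)/t\to\infty$ was used only to show that
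$f^\star\in W^{1,1}(\R^n)$, and it can be removed. For any $\phi\in\mathcal N$ and
$f\in W_0^{1,\Phi}(G)$, the function $|f|+|\nabla f|$ is integrable. By the
theorem of de la Vall\'ee-Poussin, there is an even $\psi\in\mathcal N$ of
superlinear growth such that $\psi(|f|+|\nabla f|)$ is integrable. Theorem
\ref{main} for $\psi$ gives $f^\star\in W^{1,1}(\R^n)$, and the rest of the proof
for $\phi$ is unchanged.
\end{rem}

\begin{rem}\label{sign}
If $f$ changes sign, then also
$\mathcal E_\phi(|f|^\star)\leq\mathcal E_\phi(f)$, even when $\phi$ is not even.
Indeed, let $g(x)=f_+(x)+f_-(x_0-x)$, with $|x_0|$ so large that the two terms
have disjoint supports. Then $g\geq0$, $J_g=J_f$ and $g^\star=|f|^\star$. Since $g$
has bounded support and $|[g]_0|\leq|G|$, the proof above applies to $g$.
\end{rem}

\end{document}
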